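\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fm}{\mathfrak{fm}}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rest}{{\restriction}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}

\newtheorem*{nproblem}{Problem}
\newtheorem*{nconjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{nfact}{Fact}

\begin{document}

\begin{abstract}
Paolini and Shelah \cite{PS} showed that the Fubini-Markov number $\fm(G)$ of an infinite metrizable profinite group $G$ can consistently be smaller than $\nonN$. We give a short and self-contained proof of their theorem. The group can be the countable power of any finite non-abelian group, for instance $S_3^\omega$, and the Fubini-Markov sets which cover it are centralizers of single elements.
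\end{abstract}

\title{On the Fubini-Markov Number of a Power of a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A compact group carries a canonical probability measure, the Haar measure, and it is natural to ask whether this measure can be defined on all of its subgroups.

\begin{nproblem}[Haar Measure Problem]
Is there a non-measurable subgroup in each infinite compact group?
\end{nproblem}

Hewitt and Ross \cite[Section 16.13(d)]{HR} found such subgroups in abelian groups. Hern\'andez, Hofmann and Morris \cite{HHM} reduced the problem to metrizable profinite groups, and Brian and Mislove \cite{BM} showed that the answer is positive when $\nonN < 2^{\aleph_0}$. Prze\'zdziecki, Szewczak and Tsaban \cite{PST} then attached to each infinite metrizable profinite group $G$ a cardinal $\fm(G)$ (cf.\ Definition \ref{def_fm}) and obtained the following criterion.

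\begin{nfact}[\cite{PST}]
An infinite metrizable profinite group $G$ satisfying $\nonN \leq \fm(G)$ contains a non-measurable subgroup.
\end{nfact}

They proposed that the criterion always applies.

\begin{nconjecture}[\cite{PST}]
The inequality $\nonN \leq \fm(G)$ holds for all infinite metrizable profinite groups $G$.
\end{nconjecture}

Paolini and Shelah \cite{PS} proved that the conjecture consistently fails for some group. We prove their theorem in the following more explicit form.

\begin{maintheorem}
It is consistent with ZFC that, for every finite non-abelian group $F$, the infinite metrizable profinite group $G_* = F^\omega$ satisfies:
$$\fm(G_*) = \aleph_1 < \nonN.$$
\end{maintheorem}

The proof in \cite{PS}, which is the only earlier one known to us, builds a rapidly growing sequence of finite groups, estimates the number of solutions of $[[[x,c_1],c_2],y] = e$ in each of them, and takes its model from a separate forcing theorem on slaloms. We keep from \cite{PS} the plan of covering a product of finite groups by $\aleph_1$ sets defined by commutators. Our point is that the equation $[x,c] = e$ is enough, and that it requires no group construction: an element of $F^\omega$ which is constant on an infinite set $R$ commutes with an element which is supported on $R$ and has a non-central constant value there, and the centralizer of the latter is null. So all we need is a small reaping family together with a large $\nonN$, and a $\sigma$-centered forcing gives this.

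The set-theoretic tools are not new. Covering the Cantor space by the sets of functions constant on a member of a reaping family is folklore (cf.\ \cite[Lemma 3]{Br}). Lemma \ref{lemma_pres} is a form of the standard preservation argument for $\sigma$-centered forcing (cf.\ \cite{JS} and \cite[Section 6.5]{BJ}), and Lemma \ref{lemma_iter} uses the usual iteration for producing an ultrafilter with $\aleph_1$ generators (cf.\ \cite[Chapter VIII]{Ku}). We prove both lemmas. Apart from the basics of iterated forcing, the only result we quote in the proof is the consistency of $\nonN > \aleph_1$.

\section{Preliminaries}

\begin{convention}
\begin{enumerate}[(1)]
\item The Haar probability measure of a compact group is written $\mu$. For $F$ finite, the Haar measure of $F^\omega$ is the product of the uniform measures.
\item $\nonN$ is the least size of a subset of $2^\omega$ which is not Lebesgue null.
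\item In a forcing notion, $q \leq p$ means that $q$ extends $p$. A set of conditions is {\em centered} if any finitely many of its members have a common extension. A forcing notion is {\em $\sigma$-centered} if it is a countable union of centered sets. It is then c.c.c., and so it preserves cardinals.
\end{enumerate}
\end{convention}

\begin{definition}[\cite{PST}, in the terminology of \cite{PS}]\label{def_fm}
Let $G$ be an infinite metrizable profinite group.
\begin{enumerate}[(1)]
\item An {\em elementary algebraic} subset of $G^n$ is the solution set of one equation $w(x_1, \dots, x_n, \bar{c}) = e$, where $w$ is a group word and $\bar{c}$ is a tuple from $G$.
\item The {\em Fubini-Markov} subsets of $G$ are:
\begin{enumerate}[(a)]
\item the null elementary algebraic subsets of $G$;
\item the sets $\{ g \in G : \mu(\{ \bar{h} \in G^{n-1} : (\bar{h}, g) \in A \}) > 0 \}$, where $n \geq 2$ and $A \subseteq G^n$ is null and elementary algebraic.
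\end{enumerate}
\item $\fm(G)$ is the least number of Fubini-Markov sets with union of measure $1$.
\end{enumerate}
\end{definition}

By Fubini's theorem all Fubini-Markov sets are null, so $\fm(G) \geq \aleph_1$.

\begin{definition}
A family $\mathcal{R}$ of infinite subsets of $\omega$ is {\em finitely reaping} if every function from $\omega$ into a finite set is constant on some member of $\mathcal{R}$.
\end{definition}

\begin{fact}[\cite{MS}]\label{fact_MA}
Martin's Axiom with $2^{\aleph_0} = \aleph_2$ is consistent with ZFC, and it implies $\nonN = \aleph_2$.
\end{fact}

\section{Covering by Centralizers}

\begin{lemma}\label{lemma_cover}
If $F$ is a finite non-abelian group and $\mathcal{R}$ is finitely reaping, then $F^\omega$ is the union of at most $|\mathcal{R}| \cdot |F|$ null elementary algebraic sets. In particular, $\fm(F^\omega) \leq |\mathcal{R}| \cdot |F|$.
\end{lemma}

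\begin{proof}
Given $R \in \mathcal{R}$ and a non-central $a \in F$, let $c \in F^\omega$ be equal to $a$ on $R$ and to $e$ elsewhere, and consider the elementary algebraic set:
$$X_{R,a} = \{ x \in F^\omega : [x,c] = e \} = \{ x \in F^\omega : x(i) \text{ commutes with } a \text{ for all } i \in R \}.$$
The centralizer of $a$ is a proper subgroup of $F$, so it contains at most half of the elements of $F$. Since $R$ is infinite, $\mu(X_{R,a}) = 0$.

Now let $x \in F^\omega$, and choose $R \in \mathcal{R}$ on which $x$ has a constant value $b$. Some non-central $a \in F$ commutes with $b$: take $a = b$ if $b$ is non-central, and any non-central element otherwise. Then $x \in X_{R,a}$.
\end{proof}

\section{The Model}

\begin{lemma}\label{lemma_pres}
If $\nonN > \aleph_1$, then every $\sigma$-centered forcing notion $\mathbb{P}$ forces $\nonN > \aleph_1$.
\end{lemma}

\begin{proof}
Write $\mathbb{P} = \bigcup_{n<\omega} D_n$ with each $D_n$ centered, and let $(\dot{x}_\xi : \xi < \omega_1)$ be names for elements of $2^\omega$. We have to show that $\{ \dot{x}_\xi : \xi < \omega_1 \}$ is forced to be null.

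For $\xi < \omega_1$ and $n < \omega$, let $\mathcal{K}_{\xi,n}$ be the family of clopen sets $K \subseteq 2^\omega$ such that some $p \in D_n$ forces $\dot{x}_\xi \in K$. As $D_n$ is centered, this family has the finite intersection property. By compactness there is $y_{\xi,n} \in 2^\omega$ which lies in all of its members.

The points $y_{\xi,n}$ are in the ground model and there are at most $\aleph_1$ of them, so they form a null set. Hence, given a rational $\varepsilon > 0$, there is $S \subseteq 2^{<\omega}$ such that $\sum_{s \in S} 2^{-|s|} < \varepsilon$ and every $y_{\xi,n}$ has an initial segment in $S$.

We claim that every $\dot{x}_\xi$ is forced to have an initial segment in $S$. If not, then for some $\xi$ and $n$ there is $p \in D_n$ forcing that $\dot{x}_\xi$ has none. Let $s \in S$ be an initial segment of $y_{\xi,n}$. Then $p$ witnesses that the clopen set $\{ x \in 2^\omega : s \not\subseteq x \}$ belongs to $\mathcal{K}_{\xi,n}$. But this set omits $y_{\xi,n}$, a contradiction.

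Thus $\{ \dot{x}_\xi : \xi < \omega_1 \}$ is forced to have outer measure less than $\varepsilon$, for every rational $\varepsilon > 0$.
\end{proof}

\begin{lemma}\label{lemma_iter}
There is a $\sigma$-centered forcing notion $\mathbb{P}$ which adds a finitely reaping family of size at most $\aleph_1$.
\end{lemma}

\begin{proof}
For a non-principal ultrafilter $\mathcal{U}$ on $\omega$, let $\mathbb{M}(\mathcal{U})$ be Mathias forcing relative to $\mathcal{U}$. Its conditions are the pairs $(s,A)$ with $s \in [\omega]^{<\omega}$ (the {\em stem}) and $A \in \mathcal{U}$, ordered by:
$$(t,B) \leq (s,A) \iff s \subseteq t \subseteq s \cup A \text{ and } B \subseteq A.$$
By density, the union $R$ of the stems in a generic filter is infinite, and $R \setminus A$ is finite for every $A \in \mathcal{U}$. A function from $\omega$ into a finite set has a fiber in $\mathcal{U}$, provided that it lies in the model over which we force. Therefore:
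\begin{equation}\tag{$\star$}
\text{each such function is constant on } R \setminus m \text{ for some } m < \omega.
\end{equation}
Let $\mathbb{P} = \mathbb{P}_{\omega_1}$ be the finite support iteration which at stage $\alpha < \omega_1$ forces with $\mathbb{M}(\dot{\mathcal{U}}_\alpha)$, where $\dot{\mathcal{U}}_\alpha$ is any $\mathbb{P}_\alpha$-name for a non-principal ultrafilter on $\omega$. Let $R_\alpha$ be the set added at stage $\alpha$.

\smallskip
\noindent{\em $\mathbb{P}$ is $\sigma$-centered.}
Call a condition $p$ {\em determined} if there is $\sigma_p : \supp(p) \to [\omega]^{<\omega}$ such that, for each $\alpha \in \supp(p)$, the restriction $p \rest \alpha$ forces the stem of $p(\alpha)$ to be $\sigma_p(\alpha)$. By induction on $\beta \leq \omega_1$, the determined conditions are dense in $\mathbb{P}_\beta$. Indeed, limit stages are immediate as supports are finite, and for $p \in \mathbb{P}_{\alpha+1}$ we extend $p \rest \alpha$ to a determined condition of $\mathbb{P}_\alpha$ which decides the stem of $p(\alpha)$.

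Fix distinct $r_\alpha \in 2^\omega$, for $\alpha < \omega_1$. Let $H$ be the set of functions $h : \omega_1 \to [\omega]^{<\omega}$ such that, for some $k < \omega$, the value $h(\alpha)$ depends only on $r_\alpha \rest k$. Then $H$ is countable, and every finite partial function from $\omega_1$ to $[\omega]^{<\omega}$ extends to a member of $H$. So every determined condition lies in one of the countably many sets:
$$D_h = \{ p \in \mathbb{P} : p \text{ is determined and } \sigma_p \subseteq h \} \qquad (h \in H).$$
Given $p_0, \dots, p_\ell \in D_h$, define $q$ on the union of their supports by letting $q(\alpha)$ name the pair whose stem is $h(\alpha)$ and whose second coordinate is the intersection of the second coordinates of the $p_j(\alpha)$ with $\alpha \in \supp(p_j)$. By induction on $\alpha \leq \omega_1$, the restriction $q \rest \alpha$ is a condition extending every $p_j \rest \alpha$. Hence each $D_h$ is centered. The upward closures of the $D_h$ are then centered too, and they cover $\mathbb{P}$.

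\smallskip
\noindent{\em The family $\mathcal{R} = \{ R_\alpha \setminus m : \alpha < \omega_1,\ m < \omega \}$ is finitely reaping in the extension.}
Let $\dot{x}$ name a function from $\omega$ to some $k < \omega$. For each $i < \omega$, choose a maximal antichain of conditions deciding $\dot{x}(i)$. As $\mathbb{P}$ is c.c.c., these antichains are countable, so all of them lie in $\mathbb{P}_\alpha$ for a single $\alpha < \omega_1$. The function named by $\dot{x}$ thus belongs to the extension by $\mathbb{P}_\alpha$, and by $(\star)$ it is constant on some $R_\alpha \setminus m$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Fact \ref{fact_MA} we may start from a model of $\nonN > \aleph_1$. Force with the $\mathbb{P}$ of Lemma \ref{lemma_iter}. In the extension $\nonN > \aleph_1$ by Lemma \ref{lemma_pres}, and there is a finitely reaping family of size at most $\aleph_1$. Lemma \ref{lemma_cover}, applied in the extension, gives $\fm(F^\omega) \leq \aleph_1$ for every finite non-abelian group $F$. Since $\fm(F^\omega)$ is uncountable, $\fm(F^\omega) = \aleph_1 < \nonN$.
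\end{proof}

We end with a ZFC bound, which was not needed above. The reaping number $\mathfrak{r}$ is the least size of a family of infinite subsets of $\omega$ such that every function from $\omega$ to $2$ is constant on one of its members.

\begin{observation}
If $F$ is a finite non-abelian group, then $\fm(F^\omega) \leq \mathfrak{r}$.
\end{observation}

\begin{proof}
We use the standard passage from two colors to finitely many. Let $\mathcal{R}_1$ be a family of size $\mathfrak{r}$ as in the definition, and let $\mathcal{R}_{k+1}$ consist of the images of the members of $\mathcal{R}_1$ under the increasing enumerations of the members of $\mathcal{R}_k$. By induction, every function from $\omega$ to $\{0,1\}^k$ is constant on a member of $\mathcal{R}_k$. So $\bigcup_{k \geq 1} \mathcal{R}_k$ is finitely reaping and has size $\mathfrak{r}$, and Lemma \ref{lemma_cover} applies.
\end{proof}

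Consequently, $S_3^\omega$ is a counterexample to the Conjecture in every model of $\mathfrak{r} < \nonN$. Such models were already known, one being the model of $\mathfrak{u} < \mathfrak{s}$ of Blass and Shelah \cite{BS}. By contrast, $\fm(\mathbb{Z}_2^\omega) = 2^{\aleph_0}$ in ZFC \cite{PST}, so the word ``non-abelian'' cannot be dropped from the Main Theorem.

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah.
{\em Set Theory: On the Structure of the Real Line}.
A K Peters, Wellesley, 1995.

\bibitem{BS} A. Blass and S. Shelah.
{\em There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin-Keisler ordering may be downward directed}.
Ann. Pure Appl. Logic {\bf 33} (1987), 213--243.

\bibitem{Br} J. Brendle.
{\em Strolling through paradise}.
Fund. Math. {\bf 148} (1995), 1--25. arXiv:math/9407204.

\bibitem{BM} W. R. Brian and M. W. Mislove.
{\em Every infinite compact group can have a non-measurable subgroup}.
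Topology Appl. {\bf 210} (2016), 144--146.

\bibitem{HHM} S. Hern\'andez, K. H. Hofmann and S. A. Morris.
{\em Nonmeasurable subgroups of compact groups}.
J. Group Theory {\bf 19} (2016), 179--189.

\bibitem{HR} E. Hewitt and K. A. Ross.
{\em Abstract Harmonic Analysis, Vol. I}.
Springer, Berlin, 1963.

\bibitem{JS} H. Judah and S. Shelah.
{\em The Kunen-Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)}.
J. Symbolic Logic {\bf 55} (1990), 909--927.

\bibitem{Ku} K. Kunen.
{\em Set Theory: An Introduction to Independence Proofs}.
North-Holland, Amsterdam, 1980.

\bibitem{MS} D. A. Martin and R. M. Solovay.
{\em Internal Cohen extensions}.
Ann. Math. Logic {\bf 2} (1970), 143--178.

\bibitem{PS} G. Paolini and S. Shelah.
{\em On a cardinal invariant related to the Haar measure problem}.
Israel J. Math. {\bf 236} (2020), 305--316. arXiv:1809.10442.

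\bibitem{PST} A. J. Prze\'zdziecki, P. Szewczak and B. Tsaban.
{\em The Haar measure problem}.
Proc. Amer. Math. Soc. {\bf 147} (2019), 1051--1057. arXiv:1709.02312.

\end{thebibliography}

\end{document}
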